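\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{\text{d}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\hg}{\widehat{g}}

\begin{document}

\title{Self-Gravitating Force-Free MHD Solutions\\ With A Neutral Timelike Plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct three families of force-free solutions to Einstein's equations coupled to ideal magnetohydrodynamics (iMHD). The solution of Chu and Vanchurin required a null plasma, tuned to behave as a cosmological constant. Here the plasma is timelike, has inertia and pressure, and is electrically neutral, while a non-zero current runs along the magnetic field. The first family is in closed form: for a stiff plasma, every harmonic function on a region of the 3-sphere generates a solution. The other two are globally regular, and we prove their existence at small amplitude. One is asymptotically anti-de Sitter, infinite dimensional, allows $p=w\rho$ for every $0<w<1$, and realizes any knot or link as magnetic field lines and flux tubes. The other consists of closed universes with a general equation of state. Each family has members whose only continuous symmetry is time translation.
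\end{abstract}

\section{Introduction and Setup}
\label{Section_Introduction}

A magnetized plasma is force-free when it carries a current but feels no Lorentz force. This is the standard model of pulsar and black hole magnetospheres. Its exact solutions are usually obtained on a fixed metric, with the plasma's stress-energy discarded \cite{BGJ,GJ,CGL,MA}.

Chu and Vanchurin \cite{CV} showed that the plasma and gravity can both be kept: a force-free solution of ideal magnetohydrodynamics (iMHD) can source the Vaidya-(anti-)de Sitter metric. Their plasma, however, moves at the speed of light, and its Lagrangian is tuned so that it only shifts the cosmological constant. Their electromagnetic field is null and axially symmetric, and its current diverges as $\cot\theta$ on the axis. In this paper we construct force-free Einstein-iMHD solutions that have none of these restrictions. Unlike theirs, they contain no black hole.

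{\bf Earlier work} \qquad The closest exact solutions we know with timelike matter describe rotating charged dust with vanishing Lorentz force \cite{SR,Bonnor}, in particular the G\"odel-type metrics of G\"urses, Karasu and Sar{\i}o\u{g}lu \cite{GKS}, whose ansatz we borrow. There the pressure has no gradient, and the current is simply that of the moving charged matter. In an MHD plasma one wants instead a conduction current in a neutral fluid. Homogeneous Einstein-MHD universes go back to Ozsv\'ath \cite{Ozsvath}. Recent work on backreaction includes an Einstein-Maxwell split monopole \cite{Wang}, spherically symmetric solutions of a force-free effective theory \cite{Anand}, and self-gravitating fluids in a non-gravitating magnetosphere \cite{DMTJ}. Asymmetric anti-de Sitter solutions with source-free Maxwell fields were constructed in \cite{HR,CD}. We know of no earlier globally regular Einstein-iMHD solution with a neutral timelike plasma, a non-zero force-free current and no continuous spatial symmetry.

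{\bf Setup} \qquad We use the mostly plus signature and set $8\pi G_{\rm N}=1$. The matter action of \cite{CV} is
\begin{align}
S=-\int\dd^4x\sqrt{|g|}\left(\rho_0[X]+\frac14F_{\alpha\beta}F^{\alpha\beta}\right),\qquad X\equiv-\frac12n_\alpha n^\alpha ,
\end{align}
where the Maxwell tensor and plasma current are built from three scalars,
\begin{align}
\label{Potentials}
F=\dd\Phi^1\wedge\dd\Phi^2,\qquad
n^\alpha=\widetilde\epsilon^{\alpha\beta\gamma\delta}\partial_\beta\Phi^1\partial_\gamma\Phi^2\partial_\delta\Phi^3 .
\end{align}
The plasma is timelike when $X>0$. Its velocity is then $U=n/|n|$, with $|n|=\sqrt{2X}$. Its energy density, pressure and chemical potential are
\begin{align}
\rho=\rho_0,\qquad p=2X\rho_0'-\rho_0,\qquad \mu=\rho_0'|n| .
\end{align}
An equation of state may also be specified by a function $p[\mu]$ with $p',p''>0$, in which case $|n|=p'$ and $\rho=\mu p'-p$.

{\bf Einstein's equations} \qquad In trace-reversed form these are
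\begin{align}
\label{Einstein}
R_{\alpha\beta}&=\Lambda g_{\alpha\beta}+S_{\alpha\beta},\\
S_{\alpha\beta}&\equiv(\rho+p)U_\alpha U_\beta+\frac{\rho-p}{2}g_{\alpha\beta}
+F_{\alpha\gamma}F_\beta{}^\gamma-\frac14g_{\alpha\beta}F_{\gamma\delta}F^{\gamma\delta}.\nonumber
\end{align}

{\bf Force-free iMHD equations} \qquad Define the electromagnetic current $J^\beta\equiv\nabla_\alpha F^{\alpha\beta}$ and the vorticity $\Omega\equiv\dd(\rho_0'n_\alpha\dd x^\alpha)$. We shall solve
\begin{align}
\label{MHD}
\dd F=0,\qquad\nabla_\alpha n^\alpha=0,\qquad n^\alpha F_{\alpha\beta}=0,\qquad
J^\alpha F_{\alpha\beta}=0,\qquad n^\alpha\Omega_{\alpha\beta}=0 .
\end{align}
The last two are the force-free condition and Euler's equation.

To recover the scalars near a point where $F$ and $n$ are non-zero, note that $F$ is closed and of rank two. Darboux's theorem gives $F=\dd\Phi^1\wedge\dd\Phi^2$, with $\Phi^{1,2}$ constant along $n$. If $Z$ is a third independent function constant along $n$, the dual of $n$ is $y\,\dd\Phi^1\wedge\dd\Phi^2\wedge\dd Z$. This form is closed, so $y=y[\Phi^1,\Phi^2,Z]$, and $\Phi^3=\pm\int y\,\dd Z$ yields eq.~\eqref{Potentials}. The three Euler-Lagrange equations of \cite{CV} are linear combinations of $J^\alpha\partial_\alpha\Phi^{1,2}$ and the duals of $\dd\Phi^{\rm I}\wedge\dd\Phi^{\rm J}\wedge\Omega$. The former vanish by the force-free condition. The latter vanish because they are 4-forms annihilated by $n$.

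In \cite{CV}, $\Omega$ vanishes because $X=0$ and $\rho_0'[0]=0$. We make it vanish by taking $\rho_0'n_\alpha$ to be a non-zero timelike gradient. In \S\ref{Section_Analytic} this leads to closed-form solutions, and in \S\ref{Section_Global} to globally regular ones. Open questions are collected in \S\ref{Section_Outlook}.

\section{Analytic Einstein-iMHD Solutions}
\label{Section_Analytic}

{\bf Spacetime geometry} \qquad Let $h_0$ be the metric of the unit 3-sphere, and let $A$ be a 1-form on an open subset of it. We consider
\begin{align}
\label{Godel}
\dd s^2=-(\dd t+A)^2+h_0 .
\end{align}
In this section norms, curls and cross products refer to $h_0$, and $B\equiv\curl A$.

{\bf Solution I (stiff plasma)} \qquad {\it Let $\rho_0[X]=X$ and $\Lambda=2$. If $A$ obeys the linear equation
\begin{align}
\label{Linear}
\curl A=2A,
\end{align}
then the metric \eqref{Godel}, together with
\begin{align}
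\label{SolutionI}
F=\dd A,\qquad n_\alpha=-\sqrt2\,\partial_\alpha t,
\end{align}
solves equations \eqref{Einstein} and \eqref{MHD}. The plasma is timelike wherever $|A|<1$, and
\begin{align}
\label{Invariants}
\rho=p=1-|A|^2,\qquad \frac12F_{\alpha\beta}F^{\alpha\beta}=4|A|^2,\qquad
J_\alpha n^\alpha=0,\qquad J_\alpha J^\alpha=16|A|^2\left(1-|A|^2\right).
\end{align}
Every harmonic function generates a solution of eq.~\eqref{Linear}. Some of the resulting spacetimes have no continuous symmetry besides $\partial_t$.}

By a continuous symmetry we always mean a Killing field that preserves $n$ and $F$. Any other value of $\Lambda$ is accommodated by $\rho_0[X]=X+2-\Lambda$.

\subsection{Verification of the field equations}

Use the orthonormal frame $e_0=\partial_t$, $e_i=E_i-A_i\partial_t$, where $E_i$ is an oriented orthonormal frame of $h_0$. The non-zero components of $F$ are $F_{ij}=\epsilon_{ijk}B_k$. For any $A$, the Kaluza-Klein formulas for a unit timelike Killing field (cf.~\cite{GKS}) give
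\begin{align}
\label{Ricci}
R_{00}=\frac12|B|^2,\qquad R_{0i}=-\frac12(\curl B)_i,\qquad
R_{ij}=\left(2+\frac12|B|^2\right)\delta_{ij}-\frac12B_iB_j .
\end{align}
Since $F_{\alpha\beta}=-2\nabla_\alpha(e_0)_\beta$ and $e_0$ is Killing, $J_\beta=2R_{\beta0}$. That is,
\begin{align}
\label{Current}
J=-|B|^2e_0-(\curl B)^ie_i .
\end{align}

Now impose eq.~\eqref{Linear}, so that $B=2A$ and $\curl B=2B$. Writing $\dd t=(\dd t+A)-A$, we find
\begin{align}
\label{nAndJ}
n=\sqrt2\left(e_0+\frac12B^ie_i\right),\qquad J=-|B|^2e_0-2B^ie_i .
\end{align}
Both $e_0$ and $B^ie_i$ annihilate $F$, hence so do $n$ and $J$. Because $\sqrt{|g|}=\sqrt{h_0}$ and nothing depends on $t$, we have $\nabla_\alpha n^\alpha=\operatorname{div}B/\sqrt2=0$. Also $\dd F=0$ and $\Omega=0$ by eq.~\eqref{SolutionI}. This proves eq.~\eqref{MHD}, and eq.~\eqref{Invariants} follows from eq.~\eqref{nAndJ}.

For $\rho_0=X$ the plasma part of $S_{\alpha\beta}$ is $n_\alpha n_\beta$. The right hand side of eq.~\eqref{Einstein} therefore consists of
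\begin{align}
\label{Table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 &00&0i&ij\\ \hline
\Lambda g&-2&0&2\delta_{ij}\\
\text{Plasma}&2&-B_i&\frac12B_iB_j\\
\text{Maxwell}&\frac12|B|^2&0&\frac12|B|^2\delta_{ij}-B_iB_j
\end{array}
\end{align}
The columns add up to eq.~\eqref{Ricci}, so Einstein's equations hold.\footnote{A similar linearization on a curved transverse space occurs in the chiral null models of string theory \cite{Tseytlin}.}

Where $|A|<1$ the matter obeys the dominant energy condition. There $t$ has a timelike gradient, so the region contains no closed timelike curves. The field need not be weak: the magnetization $|B|^2/(\rho+p)=2|A|^2/(1-|A|^2)$ can take any positive value.

\subsection{Solutions from harmonic functions}
\label{Section_Harmonic}

We use a spherical version of the Chandrasekhar-Kendall representation \cite{CK}; a related formula appears in \cite{EPT}. Let $\xi$ be a unit Hopf Killing field with $\curl\xi=2\xi$. For a function $f$ and a constant $\lambda$, put
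\begin{align}
\label{CKFormula}
A=\nabla(\xi\cdot\nabla f)-\lambda\,\xi\times\nabla f+\lambda^2f\xi .
\end{align}
Since $\xi$ is Killing, $[\xi,\nabla f]=\nabla(\xi\cdot\nabla f)$, and so
\begin{align}
\curl(\xi\times\nabla f)=\xi\,\Delta f-\nabla(\xi\cdot\nabla f),\qquad
\curl(f\xi)=2f\xi-\xi\times\nabla f .
\end{align}
These combine into
\begin{align}
\label{CKIdentity}
\curl A-\lambda A=-\lambda\big(\Delta f+\lambda(\lambda-2)f\big)\xi .
\end{align}
With $\lambda=2$, any harmonic $f$ thus solves eq.~\eqref{Linear}.

For example, let $\chi_j$ be the distance to a point $q_j\in S^3$. Away from $q_j$ the function $(\pi-\chi_j)\cot\chi_j$ is smooth and has Laplacian $2$. Hence
\begin{align}
\label{MultiCenter}
f=\sum_jc_j(\pi-\chi_j)\cot\chi_j,\qquad\sum_jc_j=0,
\end{align}
is harmonic away from the $q_j$, which may be arbitrary in number and position. For small $c_j$, the plasma is timelike outside small balls around these points.

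{\bf Absence of symmetry} \qquad Take three points $q_j$ that are linearly independent in $\mathbb R^4$, with all $c_j\neq0$. A continuous symmetry $Y$ of any connected region with $|A|<1$ preserves $|B|^2$ and
\begin{align}
2\sqrt2\,n+J=\left(4-|B|^2\right)\partial_t .
\end{align}
It therefore commutes with $\partial_t$ and projects to a Killing field of $h_0$ that preserves $B$. This projection extends to $S^3$, and by analyticity it preserves $B$ on all of $S^3\setminus\{q_j\}$. The first term of eq.~\eqref{CKFormula} makes $|B|$ diverge as $\chi_j^{-3}$, so the projection must vanish at each $q_j$. An antisymmetric $4\times4$ matrix with three independent null vectors is zero. Thus $Y$ is parallel to $\partial_t$, and Killing's equation makes it a constant multiple.

{\bf Adding dust} \qquad The only solutions of eq.~\eqref{Linear} on the whole sphere are the homogeneous Hopf fields. If one allows an additional neutral dust at rest along $\partial_t$, however, every eigenfield $\curl A=\lambda A$ on $S^3$ with $|B|<2/|\lambda|$ gives a global closed-form solution:
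\begin{align}
n=e_0+\frac\lambda2B^ie_i,\quad F=\frac{\sqrt{\lambda^2+2}}{2}\,\dd A,\quad
\Lambda=\frac32,\quad \rho_{\rm dust}=1-\frac{\lambda^2-2}{4}|B|^2>0 .
\end{align}
Here $\Omega$ is a constant multiple of $F$, so eq.~\eqref{MHD} holds as before. The dust adds $\rho_{\rm dust}/2$ to each diagonal component of $S_{\alpha\beta}$, and the analog of eq.~\eqref{Table} again sums to eq.~\eqref{Ricci}. The global solutions of the next section need no such extra matter.

\section{Globally Regular Einstein-iMHD Solutions}
\label{Section_Global}

{\bf Spacetime geometry} \qquad We now take a static metric on $\mathbb R\times\Sigma$,
\begin{align}
\label{Static}
\dd s^2=N^2\left(-\dd t^2+h\right).
\end{align}
The plasma is at rest and $F$ is a time-independent 2-form on $\Sigma$. For constants $\eta>0$ and $\lambda\ne0$, we require
\begin{align}
\label{StaticMatter}
\mu=\frac\eta N,\qquad \dd\star_hF=\lambda F .
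\end{align}
Then $\rho_0'n_\alpha=-\eta\,\partial_\alpha t$, so $\Omega=0$. The first three equations in \eqref{MHD} are immediate. If $B$ is the vector dual to $F$ with respect to $h$, then $\sqrt{|g|}=N^4\sqrt h$ gives
\begin{align}
J=-N^{-4}\curl_hB=-\lambda N^{-4}B .
\end{align}
The current is thus force-free, orthogonal to $n$, and non-zero wherever $F$ is. So eq.~\eqref{StaticMatter} solves eq.~\eqref{MHD} for {\it any} $N$ and $h$, and in particular the stress tensor is conserved. Only Einstein's equations remain.

Let $D\subset S^3$ be a closed hemisphere, and let $x$ be the cosine of the distance from its pole. Anti-de Sitter spacetime is $N=1/x$, $h=h_0$ on the interior of $D$.

{\bf Solution II (anti-de Sitter)} \qquad {\it Let $\Lambda=-3$. Suppose that $p[\mu]$ is smooth for small $\mu>0$, with $p',p''>0$ and
\begin{align}
\label{EOS}
\left|p^{(k)}[\mu]\right|\le C_k\,\mu^{s-k}\qquad(k=0,1,2,\dots)
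\end{align}
for some $s>2$. Let $\lambda\neq0$, and let $F_0\not\equiv0$ be any smooth 2-form on $D$ with $\dd\star_0F_0=\lambda F_0$, where $\star_0\equiv\star_{h_0}$.

For all sufficiently small $\varepsilon,\eta>0$, equations \eqref{Einstein} and \eqref{MHD} have a smooth, causally geodesically complete solution of the form \eqref{Static}--\eqref{StaticMatter} on the interior of $D$. It has $xN=1$ and $h=h_0$ on $\partial D$, and $(xN,h,F/\varepsilon)\to(1,h_0,F_0)$ in $C^2(D)$ as $(\varepsilon,\eta)\to0$.

One may choose $F_0$ so that $\partial_t$ is the only continuous symmetry. One may also choose it so that any given finite collection of disjoint knotted and linked curves and tubes occurs, up to a diffeomorphism, as magnetic field lines and flux tubes.}

Eq.~\eqref{EOS} includes $p=w\rho$ for every $0<w<1$, where $p\propto\mu^{1+1/w}$. Equations \eqref{CKFormula}--\eqref{CKIdentity} supply an infinite dimensional space of seeds $F_0=\dd A$. Because $\varepsilon$ and $\eta$ are independent, either the field or the plasma may dominate.

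{\bf Solution III (closed universes)} \qquad {\it Take any smooth equation of state and a value $\mu_*>0$ at which $p',p''>0$. Suppose the squared sound speed $c_s^2=\dd p/\dd\rho$ there satisfies
\begin{align}
\label{NonResonance}
c_s^{-2}\neq(\ell-1)(\ell+3),\qquad\ell=2,3,\dots
\end{align}
Put $\eta=\mu_*$ and $\Lambda=(\rho_*+3p_*)/2$, and choose the unit of length so that $\rho_*+p_*=2$.

For each even $\lambda_0\geq2$, there is a branch of smooth, causally geodesically complete solutions of equations \eqref{Einstein} and \eqref{MHD} on $\mathbb R\times S^3$, of the form \eqref{Static}--\eqref{StaticMatter} with $F\not\equiv0$. It emanates from the Einstein static universe $N=1$, $h=h_0$, $F=0$ at $\lambda=\lambda_0$. At $\lambda_0=8$ there is also such a branch whose only continuous symmetry is $\partial_t$.}

Eq.~\eqref{NonResonance} is automatic when $c_s^2>1/5$. It excludes the known static modes of the Einstein universe \cite{BEMT}. The following subsections prove both statements.

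\subsection{Reduction to an elliptic system}
\label{Section_Elliptic}

We use the gauge fixing and implicit function method developed for Einstein metrics in \cite{GL,Biquard,Lee} and applied to static Maxwell fields in \cite{CD}. It requires a conserved source even before Einstein's equations hold. We will arrange this by solving eq.~\eqref{StaticMatter} exactly on every trial metric.

Introduce the Riemannian metric $\hg=N^2(\dd\tau^2+h)$ on $S^1\times\Sigma$. Metrics of this form are precisely those invariant under translations and reflection of $\tau$, and all tensors below have this invariance. The mixed components of the Ricci tensor are the same for $g$ and $\hg$. So is the divergence of an invariant symmetric tensor with given mixed components. Eq.~\eqref{Einstein} is therefore equivalent to $\Ric[\hg]=\Lambda\hg+\widehat S$, where
\begin{align}
\widehat S_{\alpha\beta}=\frac{\rho-p}{2}\hg_{\alpha\beta}-(\rho+p)N^2\partial_\alpha\tau\,\partial_\beta\tau
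+F_{\alpha\gamma}F_\beta{}^\gamma-\frac14\hg_{\alpha\beta}F_{\gamma\delta}F^{\gamma\delta}.
\end{align}

Define the Bianchi operator $\mathcal B_{\hg}k\equiv-\operatorname{div}_{\hg}k+\frac12\dd\operatorname{tr}_{\hg}k$. Given a background $\hg_0$, we solve
\begin{align}
\label{Reduced}
Q\equiv\Ric[\hg]-\Lambda\hg-\widehat S+\frac12\mathcal L_W\hg=0,\qquad W\equiv\mathcal B_{\hg_0}\hg ,
\end{align}
with the index of $W$ raised by $\hg$. At $\hg_0$, the linearization of $\Ric+\frac12\mathcal L_W\hg$ is $\frac12\Delta_{\rm L}$, half the Lichnerowicz Laplacian. Hence eq.~\eqref{Reduced} is elliptic near $\hg_0$.

The system $\dd F=0$, $\dd\star_hF=\lambda F$ is elliptic too. Applying interior Schauder estimates alternately to the two systems shows that a solution of H\"older class $C^{2,\sigma}$ is smooth. It also shows that $C^{2,\sigma}$ convergence of $(\hg,F/\varepsilon)$ implies convergence of all derivatives on compact subsets of $\Sigma$.

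The operator $\mathcal B_{\hg}$ annihilates $\Ric[\hg]$ and $\hg$. When eq.~\eqref{StaticMatter} holds it annihilates $\widehat S$ as well, since $-\mathcal B_{\hg}\widehat S$ is the divergence of the stress tensor. Eq.~\eqref{Reduced} then implies
\begin{align}
\label{Gauge}
\left(\nabla^*\nabla-\Ric[\hg]\right)W=0 .
\end{align}
In each case it thus suffices to construct $F$ as a function of the metric, solve $Q=0$, and deduce $W=0$ from eq.~\eqref{Gauge}.

\subsection{The anti-de Sitter solutions}

{\bf Function spaces} \qquad The background $\hg_0=x^{-2}(\dd\tau^2+h_0)$ is conformally compact with sectional curvature $-1$. Fix $0<\sigma<1$ such that $\delta\equiv2+\sigma<s$. Let $C^{k,\sigma}_\delta$ be $x^\delta$ times the H\"older space defined by $\hg_0$. We need two facts from Lee \cite{Lee}.

First, on symmetric 2-tensors,
\begin{align}
\label{Iso}
\Delta_{\rm L}+6:\ C^{2,\sigma}_\delta\to C^{0,\sigma}_\delta
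\end{align}
is an isomorphism for $0<\delta<3$. Indeed, it is Fredholm of index zero and its kernel equals its $L^2$ kernel (\cite{Lee}, Theorem C and Proposition D). That kernel is trivial on trace-free tensors because the curvature is non-positive (Theorem A). On pure traces the operator is $\nabla^*\nabla+6>0$. The isomorphism commutes with isometries, so it restricts to our invariant tensors.

Second, for covariant tensors of rank $r$, there are continuous inclusions
\begin{align}
\label{Inclusions}
C^{2,\sigma}_{2+\sigma+r}\subset C^{2,\sigma}(S^1\times D)\subset C^{2,\sigma}_r ,
\end{align}
where the middle space is the ordinary H\"older space up to the boundary (\cite{Lee}, Chapter 3). Apply the first inclusion to $x^2(\hg-\hg_0)$. It shows that $xN$ and $h$ belong to $C^{2,\sigma}(D)$, depend smoothly on small $\hg-\hg_0\in C^{2,\sigma}_\delta$, and equal $1$ and $h_0$ on $\partial D$.

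{\bf The magnetic field} \qquad We claim there is a bounded linear map $\mathcal R$, from 1-forms to 2-forms in $C^{2,\sigma}(D)$, such that
\begin{align}
\label{RightInverse}
(\dd\star_0-\lambda)\mathcal R\psi=\dd\psi .
\end{align}
On the whole of $S^3$, the operator $\dd\star_0-\lambda$ maps exact $C^{2,\sigma}$ 2-forms to exact $C^{1,\sigma}$ 2-forms. By Hodge theory it is Fredholm, and its range is the $L^2$ complement of its kernel. That kernel has a finite, possibly empty, basis of analytic forms $G_j$.

Extend $\psi$ to $S^3$ by a bounded linear extension operator, and pick a non-zero bump function $\kappa\ge0$ supported outside $D$. Integration by parts gives
\begin{align}
\int_{S^3}\big\langle G_i,\dd(\kappa\star_0G_j)\big\rangle=\lambda\int_{S^3}\kappa\,\langle G_i,G_j\rangle .
\end{align}
This matrix is invertible, since a non-zero analytic form cannot vanish on an open set. There are therefore unique coefficients $a_j$, linear and bounded in $\psi$, for which $\dd(\psi+\sum_ja_j\kappa\star_0G_j)$ lies in the range. Take its preimage orthogonal to the kernel and restrict it to $D$. This defines $\mathcal R\psi$.

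For $h$ near $h_0$ in $C^{2,\sigma}(D)$, a Neumann series now defines
\begin{align}
F_h\equiv\big(1+\mathcal R(\star_h-\star_0)\big)^{-1}F_0\in C^{2,\sigma}(D),
\end{align}
which depends smoothly on $h$. Apply $\dd\star_0-\lambda$ to $F_h+\mathcal R(\star_h-\star_0)F_h=F_0$ and use eq.~\eqref{RightInverse}. The result is $\dd\star_hF_h=\lambda F_h$.

{\bf Solving for the metric} \qquad Insert $F=\varepsilon F_h$ and $\mu=\eta/N$ into $\widehat S$. By eq.~\eqref{Inclusions}, the Maxwell part lies in $C^{0,\sigma}_4\subset C^{0,\sigma}_\delta$. It is smooth in $\hg$ and proportional to $\varepsilon^2$. Since $\mu=\eta x/(xN)$, eq.~\eqref{EOS} shows that the plasma part is continuously differentiable in $\hg$, with values in $C^{0,\sigma}_\delta$. Both it and its derivative are $O(\eta^s)$, so we may extend it by zero to $\eta=0$.

Thus $Q$ and its $\hg$-derivative are continuous in $(\hg,\varepsilon,\eta)$. At $(\hg_0,0,0)$ we have $Q=0$, and the derivative is one half of the isomorphism \eqref{Iso}. The implicit function theorem gives a solution for all small $\varepsilon$ and $\eta$, with $\hg-\hg_0=O(\varepsilon^2+\eta^s)$ in $C^{2,\sigma}_\delta$.

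For small parameters $\Ric[\hg]$ is negative definite, so eq.~\eqref{Gauge} gives
\begin{align}
\frac12\Delta_{\hg}|W|^2=|\nabla W|^2-\Ric[\hg](W,W)\ge0 .
\end{align}
Since $|W|=O(x^\delta)$ decays at infinity, the maximum principle forces $W=0$. Einstein's equations follow.

\subsection{The closed universes}

Here $\hg_0=\dd\tau^2+h_0$, and our choices of $\Lambda$ and $\eta$ make $Q=0$ at $F=0$. The eigenvalues of $\dd\star_0$ on $S^3$ are degenerate, so we use a symmetry to isolate one eigenform.

{\bf The magnetic field} \qquad We need a closed subgroup $\Gamma\subset SO(4)$ and an eigenform $F_0$, of eigenvalue $\lambda_0$, such that:
\begin{enumerate}
\item[(a)] $\Gamma$ fixes no non-zero Killing field;
\item[(b)] $\Gamma$ acts on $F_0$ by signs, and every $\lambda_0$-eigenform with the same signs is a multiple of $F_0$.
\end{enumerate}
The eigenspace is the spin $(\lambda_0/2,\lambda_0/2-1)$ representation of $SU(2)\times SU(2)$, up to the order of the factors. The Killing fields form $(1,0)\oplus(0,1)$.

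For even $\lambda_0$ both spins are integers, so exactly one line of eigenforms is fixed by the maximal torus. Complex conjugation of $\mathbb C^2\supset S^3$ normalizes the torus, and hence preserves this line. It also reverses the torus generators, which span the torus-invariant Killing fields. The torus and the conjugation therefore generate a suitable $\Gamma$.

For $\lambda_0=8$ we may instead let the binary tetrahedral group act from both the left and the right. The tetrahedral rotation group has no invariant of spin 1, and exactly one each of spins 3 and 4. So (a) and (b) hold again.

Now restrict to $\Gamma$-invariant metrics, and to exact 2-forms that transform like $F_0$. On this space $\lambda_0$ is a simple eigenvalue of the self-adjoint operator $\dd\star_0$. It therefore continues to a solution of $\dd\star_hF_h=\lambda_hF_h$, with $\lambda_h$ and $F_h\in C^{2,\sigma}$ depending smoothly on $h\in C^{2,\sigma}$. We take $F=\varepsilon F_h$. Its stress tensor is quadratic in $F$, and so is $\Gamma$-invariant.

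{\bf Solving for the metric} \qquad Perturb $\hg_0$ by $2\nu\,\dd\tau^2+k_{ij}\dd x^i\dd x^j$. Eq.~\eqref{StaticMatter} changes $p$ by $-2\nu$ and $\rho$ by $-2\nu/c_s^2$. At $\varepsilon=0$ the linearization of $Q$ is then
\begin{align}
Q'_{\tau\tau}=-\Delta\nu-\left(3+c_s^{-2}\right)\nu,\qquad
Q'_{ij}=\frac12(\Delta_{\rm L}-4)k_{ij}+\left(c_s^{-2}-1\right)\nu\,(h_0)_{ij}.
\end{align}
The eigenvalues of $-\Delta$ are $\ell(\ell+2)$, so the first operator is invertible by eq.~\eqref{NonResonance}. The operator $\Delta_{\rm L}-4$ equals $\nabla^*\nabla+2$ on trace-free tensors, and has eigenvalues $\ell(\ell+2)-4\ne0$ on pure traces. This triangular system is thus an isomorphism $C^{2,\sigma}\to C^{0,\sigma}$, and the implicit function theorem solves $Q=0$ for small $\varepsilon$.

The resulting $W$ is a $\Gamma$-invariant 1-form on $S^3$. At $\hg_0$ the operator in eq.~\eqref{Gauge} is the Hodge Laplacian minus 4. The Hodge eigenvalues are $\ell(\ell+2)$ on exact 1-forms and $(\ell+1)^2$ on co-exact ones, with $\ell\geq1$. The kernel is therefore the co-exact $\ell=1$ space, namely the Killing fields. By (a), the operator is invertible on invariant forms, and it remains so for metrics $C^2$-close to $\hg_0$. Hence $W=0$ for small $\varepsilon$.

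\subsection{Completeness, symmetry and knots}

{\bf Completeness} \qquad In both families $N$ is bounded below by a positive constant, and the spatial metric $N^2h$ is complete. Along a causal geodesic $E=N^2\dot t$ is constant, and the spatial speed is at most $|E|/N$. For bounded affine parameter, the geodesic and its tangent thus stay in a compact set. It can therefore be extended indefinitely.

{\bf Symmetry} \qquad A continuous symmetry preserves $|n|$, hence $\mu$ and $N$, hence $\partial_t=NU$. Unless it is a multiple of $\partial_t$, it projects to a non-zero Killing field of $h$ that preserves $F_h$. Suppose such fields exist along a sequence of parameters tending to zero, and normalize their 1-jets at one point. Killing fields are determined from these jets by linear ODEs, whose coefficients converge by \S\ref{Section_Elliptic}. A subsequence then converges to a non-zero Killing field of $h_0$ that preserves $F_0$. It is therefore enough to find seeds with no such field.

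For Solution II, use the three-center example of \S\ref{Section_Harmonic} with all $q_j$ outside $D$. For Solution III, use the tetrahedral seed. The Killing fields that preserve it form a $\Gamma$-invariant subspace of $(1,0)\oplus(0,1)$. The two summands are irreducible and inequivalent under $\Gamma$, so a non-zero subspace would contain a whole $su(2)$ factor. Neither factor annihilates a non-zero vector of spin $(4,3)$.

{\bf Knots} \qquad Enciso, Peralta-Salas and Torres de Lizaur prove the following (\cite{EPT}, Theorem 1.1 and its proof in \S2). Take any finite union of disjoint closed curves and tubes in $S^3$. For every large odd $\lambda$, some solution of $\curl B_0=\lambda B_0$ has a diffeomorphic copy of it as closed field lines and invariant tubes, inside a ball of radius $1/\lambda$. This copy persists, up to diffeomorphism, under $C^4$-small volume-preserving perturbations.

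Center that ball at the pole of $D$, and let $F_0$ be dual to $B_0$. The vector field dual to $F_h$ with respect to the round volume form preserves that volume, and has the same field lines as the magnetic field. By \S\ref{Section_Elliptic}, it converges to $B_0$ with all derivatives on a larger ball. Cutting off a vector potential for the difference extends it to a small volume-preserving perturbation on $S^3$. The knots and tubes therefore persist for small $\varepsilon$ and $\eta$. This completes the proofs of Solutions II and III.

\section{Summary and Outlook}
\label{Section_Outlook}

The force-free condition is compatible with Einstein's equations for a neutral, timelike, current-carrying plasma with $\rho+p>0$. The null current and the tuning $\rho_0'[0]=0$ of \cite{CV} are not needed, and neither are a spatial symmetry or a singular axis. For a stiff plasma, our ansatz reduces the coupled system to the linear equation \eqref{Linear}. For wide classes of equations of state there are globally regular solutions, and in anti-de Sitter spacetime their magnetic fields can be knotted arbitrarily.

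Each family has its limits. The inhomogeneous members of Solution I cover only part of the sphere, unless dust is added. Solutions II and III solve the full nonlinear equations, but are established only at small amplitude and are not in closed form. In Solution II, flux and current generally pass through the conformal boundary, whereas Solution III has no external sources. It remains open whether the last two families continue to strong fields, whether any of the three is stable, and whether a timelike plasma with a non-zero force-free current can self-consistently surround a black hole.

\end{document}
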